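\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The Permanental Inequality by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marcus and Rosen proved that an $\al$-permanental vector whose kernel is the
inverse of an $M$-matrix $A$ dominates a vector of independent gamma random
variables, with rates given by the diagonal of $A$. This is the source of their
conditions for permanental processes to be unbounded. We prove their theorem by
an induction whose step is to clear one column of a determinant. The only series
required is the scalar binomial series, and nothing about $M$-matrices is used
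beyond their definition. The same argument shows that the diagonal entries of
$A$ can be replaced by its pivots, which gives constants that cannot be improved.
\end{abstract}

\section{Introduction}

Let $\al>0$ and let $K$ be an $n\times n$ matrix. A random vector
$X=(X_1,\ldots,X_n)$ with values in $R_+^n$ is called $\al$-permanental, with
kernel $K$, when
\begin{equation}\label{LT}
E\Big(e^{-\sum_{i=1}^n s_iX_i}\Big)=|I+KS|^{-\al},\qquad s_1,\ldots,s_n\ge0 .
\end{equation}
Here $S=\mathrm{diag}(s_1,\ldots,s_n)$ and $|\cdot|$ is the determinant. These
distributions go back to Vere-Jones \cite{VJ}. When $K$ has an inverse $A$, the
right-hand side of (\ref{LT}) equals $|A|^\al/|A+S|^\al$. A process
$\{X_t,t\in T\}$ is $\al$-permanental, with kernel $u$, when each
$(X_{t_1},\ldots,X_{t_n})$ is $\al$-permanental with kernel
$\{u(t_i,t_j)\}_{i,j=1}^n$.

An invertible matrix $A$ is a non-singular $M$-matrix when its off-diagonal
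entries are non-positive and the entries of $A^{-1}$ are non-negative. For such a
matrix we put
\[
a_i=A_{i,i},\qquad b_{i,i}=0,\qquad b_{i,j}=-A_{i,j}\ge 0\quad (i\ne j).
\]
Throughout, $\xi_1,\xi_2,\ldots$ are gamma random variables with density
$y^{\al-1}e^{-y}/\Gamma(\al)$, $y>0$, and $\tau_{i,l}$, $i,l\ge1$, are exponential
random variables with mean one. All of them are independent.

The following theorem is the main result of Marcus and Rosen \cite{MR}. It
consists of their Theorem 1.1 and the gamma mixture in their Theorem 2.1. (We use
the numbering of the arXiv version.)

\begin{theorem}\label{main}
Let $\al>0$ and suppose that $A=K^{-1}$ is a non-singular $M$-matrix. There is a
vector $Z=(Z_1,\ldots,Z_n)$ of non-negative integer valued random variables,
independent of the $\xi_i$ and the $\tau_{i,l}$, such that
\begin{equation}\label{rep}
X_i=a_i^{-1}\Big(\xi_i+\sum_{l=1}^{Z_i}\tau_{i,l}\Big),\qquad 1\le i\le n,
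\end{equation}
is $\al$-permanental with kernel $K$. In particular, any $\al$-permanental vector
$X$ with kernel $K$ can be coupled with $(\xi_1,\ldots,\xi_n)$ so that
\begin{equation}\label{dom}
X\ge(a_1^{-1}\xi_1,\ldots,a_n^{-1}\xi_n)\qquad a.s.
\end{equation}
\end{theorem}

Applying an increasing function to (\ref{dom}) and taking expectations gives the
Permanental Inequality, \cite[Theorem 1.2]{MR}.

The proof in \cite{MR} rests on Vere-Jones's expansion of a negative power of a
determinant in $\al$-permanents \cite{VJ}, on his theorem about the convergence
of this expansion \cite{VJA}, and on spectral properties of $M$-matrices taken
from \cite{BP}. The shortest earlier argument that we know is implicit in work on
infinite divisibility \cite{G,GM,EK} and on loop soups \cite[Chapter 4]{LJ},
\cite[Section 4.1]{CL}. One shows that the matrix $F=\{b_{i,j}/(a_i+s_i)\}$ has
spectral radius less than one, establishes the identity
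$-\log|I-F|=\sum_{k\ge1}\mathrm{tr}(F^k)/k$, and exponentiates the resulting sum
over closed walks. In the loop soup, $\xi_i/a_i$ is the time spent at $i$ by the
loops that never jump. In both arguments the whole determinant is expanded at
once, and convergence is a question about eigenvalues.

We do not expand the determinant. We allow its entries to be generating functions,
and observe that clearing a column leaves a smaller determinant of the same kind.
This is Lemma \ref{key}, and Theorem \ref{main} follows from it by a substitution.
The trace argument is not long either; what we save is its machinery. Eigenvalues,
logarithms, matrix series and sums over permutations or walks all disappear, and
the only question of convergence concerns the binomial series at a number
in $[0,1)$.

The algebra that we use is classical. For numerical matrices, clearing a column in
this way is the state reduction of Grassmann, Taksar and Heyman \cite{GTH}. Its
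iteration is the factorization of a determinant into Green functions of killed
chains that underlies Wilson's algorithm; see \cite[Chapter 9]{LL} and
\cite[Chapter 2]{WP}. Li and Zheng \cite{LZ} use that factorization, together with
negative binomial laws, to study $\al$-permanents through loop soups. Our
contribution is to notice that the reduction, performed on generating functions,
proves Theorem \ref{main} by itself, for every $\al>0$.

By keeping the factors produced by the induction separate we get a stronger
inequality. Let $K_k=\{K_{i,j}\}_{i,j=1}^k$ and $|K_0|=1$.

\begin{theorem}\label{pivot}
Under the hypotheses of Theorem \ref{main} the numbers $v_k=|K_k|/|K_{k-1}|$
satisfy $v_k\ge a_k^{-1}$, and there is a coupling in which
\begin{equation}\label{dom2}
X\ge(v_1\xi_1,\ldots,v_n\xi_n)\qquad a.s.
\end{equation}
If (\ref{dom2}) also holds with positive constants $c_k$ in place of the $v_k$,
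then $\prod_kc_k\le\prod_kv_k$.
\end{theorem}

For completeness we also derive the two general conditions for unboundedness in
\cite{MR}. They concern associated processes, those for which $u$ is the potential
density of a transient Markov process. All that is needed about such a kernel is
the following standard consequence of the strong Markov property;
see \cite[Theorem 13.1.2]{book}, whose proof of this fact does not use symmetry.
\begin{itemize}
\item[(M)] For distinct $t_1,\ldots,t_n$, the matrix $\{u(t_i,t_j)\}_{i,j=1}^n$ is
invertible, and its inverse is a non-singular $M$-matrix with non-negative row sums.
\end{itemize}
Let $\psi_{n,m}$ be the infimum, over distinct $t_1,\ldots,t_n\in T$, of the $m$-th
smallest diagonal entry of this inverse.

\begin{theorem}[{\cite[Theorem 1.3]{MR}}]\label{unb}
Let $\{X_t,t\in T\}$, $T$ countable, be an associated $\al$-permanental process.
Suppose that for some integer $p\ge1$
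\begin{equation}\label{hyp}
\limsup_{n\to\infty}\frac{\log n}{\psi_{n,[n/p]}}=\infty .
\end{equation}
Then $\sup_{t\in T}X_t=\infty$ almost surely.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{MR}}]\label{sud}
Let $X$ be an associated $\al$-permanental process on $R^1$ with $u(s,s)=\kappa$
for $|s|\le\epsilon$, and put $\sigma^2_{s,t}=2\kappa-u(s,t)-u(t,s)$. Suppose that,
for some $C<1$,
\begin{equation}\label{asym}
|u(s,t)-u(t,s)|\le C\sigma^2_{s,t},\qquad |s|,|t|\le\epsilon,
\end{equation}
and that
\begin{equation}\label{hyp2}
\limsup_{n\to\infty}\Big(\sup_{|t_1|,\ldots,|t_n|\le\epsilon}\
\min_{i\ne j}\sigma^2_{t_i,t_j}\Big)\log n=\infty .
\end{equation}
Then $X$ is almost surely unbounded on a countable subset of $[-\epsilon,\epsilon]$.
\end{theorem}

Section \ref{sec2} contains the entire proof of Theorem \ref{main}. Theorems
\ref{pivot}, \ref{unb} and \ref{sud} are proved in Sections \ref{sec3}, \ref{sec4}
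and \ref{sec5}. The applications of Theorem \ref{sud} to L\'evy processes in
\cite{MR} are unaffected, and we do not repeat them.

\section{Representation of permanental vectors}\label{sec2}

Let $\one=(1,\ldots,1)$. Let $\PP$ be the set of functions of $z\in[0,1]^n$ given
by a power series with non-negative coefficients that have a finite sum. These are
the non-negative multiples of probability generating functions. The set $\PP$ is
closed under sums and products. Moreover, if $f\in\PP$ and $f(\one)<1$, then
$0\le f<1$ on $[0,1]^n$ and
\begin{equation}\label{binom}
(1-f)^{-\beta}=\sum_{j=0}^\infty\frac{\beta(\beta+1)\cdots(\beta+j-1)}{j!}\,f^j\in\PP,
\qquad\beta>0,
\end{equation}
since all the terms are in $\PP$ and the sum is finite at $\one$.

\begin{lemma}\label{key}
Let $F=\{f_{i,j}\}_{i,j=1}^m$ have entries in $\PP$, and suppose that each row of
$I-F(\one)$ has a strictly positive sum. Then $|I-F|>0$ on $[0,1]^n$, and
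$|I-F|^{-\al}\in\PP$ for all $\al>0$.
\end{lemma}

\begin{proof}
The hypothesis implies that $f_{m,m}(\one)<1$, so the case $m=1$ is (\ref{binom}).
When $m>1$, add $f_{i,m}/(1-f_{m,m})$ times the last row of $I-F$ to its $i$-th
row, for each $i<m$. This clears the last column above the diagonal, and gives
\begin{equation}\label{step}
|I-F|=(1-f_{m,m})\,|I-F'|,\qquad
f'_{i,j}=f_{i,j}+\frac{f_{i,m}f_{m,j}}{1-f_{m,m}},\quad i,j<m .
\end{equation}
The entries of $F'$ are in $\PP$, by (\ref{binom}) with $\beta=1$. The row sums of
$I-F'(\one)$ are positive, because we only added non-negative multiples of a row
with positive sum. The lemma now follows from (\ref{step}), by induction and
(\ref{binom}) with $\beta=\al$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x=K\one$. Then $x_i>0$, since $K$ has non-negative entries and no zero row.
The equation $Ax=\one$ says that $a_ix_i=1+\sum_jb_{i,j}x_j$. Hence $a_i>0$, and
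Lemma \ref{key} applies to
\[
F(z)=\{z_iq_{i,j}\}_{i,j=1}^n,\qquad q_{i,j}=\frac{b_{i,j}x_j}{a_ix_i}.
\]
Thus $g=|I-F|^{-\al}\in\PP$. Let $Z$ have generating function $g/g(\one)$.

Now take $z_i=a_i/(a_i+s_i)$. Dividing the $i$-th row of $A+S$ by $(a_i+s_i)x_i$
and multiplying the $j$-th column by $x_j$ turns it into $I-F(z)$. Therefore
$|A+S|=|I-F(z)|\prod_i(a_i+s_i)$, and
\begin{equation}\label{mix}
\frac{|A|^\al}{|A+S|^\al}=\frac{g(z)}{g(\one)}\prod_{i=1}^nz_i^\al
=E\Big(\prod_{i=1}^nz_i^{\al+Z_i}\Big).
\end{equation}
Since $Ee^{-s_i\xi_i/a_i}=z_i^\al$ and $Ee^{-s_i\tau_{i,l}/a_i}=z_i$, this is the
Laplace transform of the vector (\ref{rep}). That vector satisfies (\ref{dom}), and
a Laplace transform determines the law.
\end{proof}

\begin{remark}
The law of $Z$ was not needed. In \cite[Theorem 2.1]{MR} it is written in terms of
$\al$-permanents, and that formula can be recovered by the usual differentiation.
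Let $Q=\{q_{i,j}\}$, $G=Q(I-F)^{-1}$ and $\partial_j=\partial/\partial z_j$. Then
$\partial_jg=\al G_{j,j}\,g$ and $\partial_jG_{i,l}=G_{i,j}G_{j,l}$. By induction on $r$,
\[
\partial_{i_1}\cdots\partial_{i_r}g
=g\sum_\pi\al^{c(\pi)}\prod_{l=1}^rG_{i_l,i_{\pi(l)}},
\]
where $\pi$ runs over the permutations of $\{1,\ldots,r\}$ and $c(\pi)$ counts
cycles. Indeed, a further derivative either adds a fixed point to $\pi$ or inserts
the new letter after one of the old ones. At $z=0$ we have $g=1$ and $G=Q$, and the
ratios $x_j/x_i$ cancel around each cycle. So if $i_1,\ldots,i_r$ lists each $i$
exactly $k_i$ times,
\[
P\big(Z=(k_1,\ldots,k_n)\big)=\frac{|A|^\al}{\prod_ia_i^{\al+k_i}k_i!}
\sum_\pi\al^{c(\pi)}\prod_{l=1}^rb_{i_l,i_{\pi(l)}} .
\]
\end{remark}

\section{Permanental Inequality with pivots}\label{sec3}

\begin{proof}[Proof of Theorem \ref{pivot}]
Keep the notation of the proof of Theorem \ref{main}. Repeating (\ref{step}) makes
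$I-F$ lower triangular, with diagonal entries $1-h_k$, where $h_k\in\PP$ and
$h_k(\one)<1$. Multiples of a row are only added to earlier rows, so the
determinants of the lower right corners do not change. Let $\Delta_k(s)$ be the
determinant of $\{(A+S)_{i,j}\}_{i,j=k}^n$, and let $\Delta_{n+1}=1$. It follows that
\begin{equation}\label{phi}
\phi_k(s):=\frac{\Delta_k(s)}{\Delta_{k+1}(s)}=(a_k+s_k)(1-h_k(z)).
\end{equation}
By (\ref{binom}), $(\phi_k(0)/\phi_k(s))^\al$ is $z_k^\al$ times a probability
generating function evaluated at $z$. As in (\ref{mix}), it is therefore the Laplace
transform of a random vector $W^{(k)}$ in $R^n_+$. Take these vectors independent.
Since $\prod_k\phi_k(s)=|A+S|$, we can realize $X$ as $\sum_kW^{(k)}$, and then
$X_k\ge W^{(k)}_k$ for all $k$.

Jacobi's identity for complementary minors gives $\Delta_k(0)=|A|\,|K_{k-1}|$. Hence
$\phi_k(0)=1/v_k$, and $v_k\ge a_k^{-1}$ by (\ref{phi}). When $s_j=0$ for all $j\ne k$,
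we have $\Delta_{k+1}(s)=\Delta_{k+1}(0)$ and
$\Delta_k(s)=\Delta_k(0)+s_k\Delta_{k+1}(0)$. So $W_k^{(k)}$ has Laplace transform
$(1+v_ks_k)^{-\al}$, which is that of $v_k\xi_k$. This proves (\ref{dom2}).

Finally, if $X\ge(c_1\xi_1,\ldots,c_n\xi_n)$, then (\ref{LT}) with $S=tI$ shows that
$\prod_k(1+tc_k)\le|I+tK|$. Divide by $t^n$ and let $t\to\infty$ to get
$\prod_kc_k\le|K|=\prod_kv_k$.
\end{proof}

\begin{remark}
For the Brownian kernel $K_{i,j}=i\wedge j$ we have $v_k=1$ for all $k$, whereas
$a_k^{-1}=1/2$ for $k<n$. In general, when $K$ is the covariance of a Gaussian
vector, $a_k^{-1}$ is the conditional variance of the $k$-th component given all the
others, and $v_k$ is its conditional variance given only the preceding ones.
\end{remark}

\section{Proof of Theorem \ref{unb}}\label{sec4}

Since $y^{\al-1}e^{y/2}$ is bounded away from zero on $[1,\infty)$, there is a
constant $c=c(\al)>0$ such that $P(\xi_1>y)\ge ce^{-3y/2}$ for $y\ge1$.

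Fix $\lambda>0$. By (\ref{hyp}), for infinitely many $n$ there are distinct points
$t_1,\ldots,t_n$ for which at least $[n/p]$ of the $a_i$ are smaller than
$(\log n)/(2\lambda)$. For such $n\ge8$, (\ref{dom}) gives
\[
P\Big(\sup_{t\in T}X_t\le\lambda\Big)
\le P\big(\xi_1\le\tfrac12\log n\big)^{[n/p]}
\le\exp\big(-c\,[n/p]\,n^{-3/4}\big).
\]
The last term tends to zero, and $\lambda$ is arbitrary.\qed

\section{Diagonals of $M$-matrices and proof of Theorem \ref{sud}}\label{sec5}

The estimate of the diagonal that follows is the one in \cite[Section 5]{MR}. Take
$n\ge2$ and $t_1,\ldots,t_n\in[-\epsilon,\epsilon]$ with
\[
\delta:=\frac{1-C}2\min_{i\ne j}\sigma^2_{t_i,t_j}>0,
\]
and let $K=\{u(t_i,t_j)\}_{i,j=1}^n$ and $A=K^{-1}$. By (\ref{asym}),
\[
\kappa-K_{j,i}=\tfrac12\big(\sigma^2_{t_i,t_j}+K_{i,j}-K_{j,i}\big)\ge\delta,
\qquad j\ne i,
\]
so that $0\le K_{j,i}\le\kappa-\delta$. By (M), $\sum_jb_{i,j}\le a_i$. Consequently
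\[
1=(AK)_{i,i}=a_i\kappa-\sum_{j\ne i}b_{i,j}K_{j,i}
\ge a_i\kappa-a_i(\kappa-\delta)=a_i\delta .
\]
Thus $a_i\le1/\delta$ for all $i$. For each $n\ge 2$ choose points that attain at
least half of the supremum in (\ref{hyp2}), and let $T$ be the countable set of all
the points chosen. Then (\ref{hyp}) holds with $p=1$, and Theorem \ref{unb}
applies.\qed

\begin{thebibliography}{99}

\bibitem{BP} A. Berman and R. J. Plemmons, \emph{Nonnegative Matrices in the
Mathematical Sciences}, SIAM, Philadelphia, 1994.

\bibitem{CL} Y. Chang and Y. Le Jan, Markov loops in discrete spaces,
arXiv:1402.1064.

\bibitem{EK} N. Eisenbaum and H. Kaspi, On permanental processes,
\emph{Stochastic Process. Appl.} 119 (2009), 1401--1415.

\bibitem{GTH} W. K. Grassmann, M. I. Taksar and D. P. Heyman, Regenerative analysis
and steady state distributions for Markov chains, \emph{Oper. Res.} 33 (1985),
1107--1116.

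\bibitem{G} R. C. Griffiths, Characterization of infinitely divisible multivariate
gamma distributions, \emph{J. Multivariate Anal.} 15 (1984), 13--20.

\bibitem{GM} R. C. Griffiths and R. K. Milne, A class of infinitely divisible
multivariate negative binomial distributions, \emph{J. Multivariate Anal.} 22
(1987), 13--23.

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction},
Cambridge University Press, 2010.

\bibitem{LJ} Y. Le Jan, \emph{Markov Paths, Loops and Fields}, Lecture Notes in
Math. 2026, Springer, 2011; arXiv:0808.2303.

\bibitem{LZ} X. Li and Y. Zheng, A note on $\al$-permanent and loop soup,
arXiv:2212.06095.

\bibitem{book} M. B. Marcus and J. Rosen, \emph{Markov Processes, Gaussian
Processes, and Local Times}, Cambridge University Press, 2006.

\bibitem{MR} M. B. Marcus and J. Rosen, Conditions for permanental processes to be
unbounded, \emph{Ann. Probab.} 45 (2017), 2059--2086; arXiv:1511.05172.

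\bibitem{VJA} D. Vere-Jones, A generalization of permanents and determinants,
\emph{Linear Algebra Appl.} 111 (1988), 119--124.

\bibitem{VJ} D. Vere-Jones, Alpha-permanents and their applications to multivariate
gamma, negative binomial and ordinary binomial distributions, \emph{New Zealand J.
Math.} 26 (1997), 125--149.

\bibitem{WP} W. Werner and E. Powell, Lecture notes on the Gaussian free field,
arXiv:2004.04720.

\end{thebibliography}

\end{document}
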